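# A calculus proof of the Rudyak–Oprea theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudyak and Oprea proved that a nonzero degree-two class vanishing on spheres has category weight two. They deduced that a closed symplectically aspherical manifold has category equal to its dimension. We prove the first result by gluing two cochains, and the second by one identity between differential forms. The identity also gives a direct proof of their application to the Arnold conjecture, with no hypothesis on $c_1$.

## 1. Statements and earlier proofs

For $A\subset X$, let $\operatorname{cat}_XA$ be the least $k$ such that $A$ is covered by $k+1$ open sets, each contractible in $X$. Put $\operatorname{cat}X=\operatorname{cat}_XX$. A cohomology class $u$ has *category weight* $\operatorname{cwgt}u\ge k$ if $u|_A=0$ whenever $\operatorname{cat}_XA<k$ [FH].

A class $u\in H^2(X;G)$ is *aspherical* if its pullback by every map $S^2\to X$ is zero. A closed 2-form is aspherical if its integral over every smooth map of $S^2$ is zero. Let $\operatorname{Crit}M$ be the least number of critical points of a smooth function on $M$.

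**Theorem A.** *Let $X$ be a connected CW complex and $G$ an abelian group. Every nonzero aspherical class $u\in H^2(X;G)$ has $\operatorname{cwgt}u=2$.*

**Theorem B.** *Let $(M^{2n},\omega)$ be a closed connected symplectic manifold with $\omega$ aspherical. Then $\operatorname{cat}M=2n$.*

**Theorem C.** *Every Hamiltonian diffeomorphism of such a manifold has at least $2n+1=\operatorname{Crit}M$ fixed points.*

These are Theorem 4.1 and Corollaries 4.2 and 4.3 of Rudyak and Oprea [RO]. They take $G=\mathbb R$ in A, and assume in addition that $c_1|_{\pi_2(M)}=0$ in C.

### Earlier proofs

The proof of A in [RO] uses Hopf's theorem to pull $u$ back from $K(\pi_1X,1)$. It then applies a criterion for weight two in terms of $\Sigma\Omega X\to X$, which rests on Švarc's theory of fibrewise joins (see also [RT]). The product inequality for weight gives B.

The shortest version I know is in the survey [KRT, §3]. It also passes to $K(\pi,1)$, and quotes the theorem that classes there have weight equal to their degree. One can instead obtain B in the manner of Eilenberg and Ganea [EG], by compressing the classifying map into the skeleton of dimension $\operatorname{cat}M$. Each route needs a classifying space, Hopf's theorem, and a theorem that turns an open cover into a factorisation up to homotopy.

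For the analogous problem in topological complexity, Grant and Mescher [GM] and Sandrock and Schick [SS] use a Mayer–Vietoris sequence for a fibrewise join of path spaces, followed by the product inequality for weight.

The proofs of C in [R, RO, KRT] quote a theorem of Floer and Hofer [F, Ho]: the cohomology of $M$ injects into the Alexander–Spanier cohomology of the space of bounded Floer trajectories. They then apply Lusternik–Schnirelmann theory to the flow on that space.

### What is new

The contribution is the proofs.

* **A** is proved directly on the two open sets in the definition of weight. No classifying space, loop space, join or theorem about weight is used.
* **B** is proved independently of A, by identity (1) below. The lower bound uses only the Poincaré lemma, a partition of unity and Stokes' theorem. Even the cup-length argument is unnecessary.
* **C** is proved by writing down an open cover of a closed $2n$-manifold and applying the same identity. We quote the basic transversality and compactness theorems for the Cauchy–Riemann equation. We do not use Rudyak's theorem [R], the Floer–Hofer theorem, Floer homology or a minimax argument.

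Two ideas have close precedents. In [GM], the periods of a difference of two primitives are computed as areas of tori; here they are areas of spheres. Identity (1) is a truncated form of Weil's Čech–de Rham construction [BT, §§8–9]. It stops at double intersections and does not need a good cover.

## 2. Proof of Theorem A

**Proposition 1.** *Let $X$ be any space and $u\in H^2(X;G)$ an aspherical class. Suppose that $g:Y\to X$ is null-homotopic on each of two open sets $U_1,U_2$ that cover $Y$. Then $g^*u=0$.*

*Proof.* Let $z$ be a singular cocycle representing $u$. A null-homotopy extends $g|_{U_i}$ to a map $g_i:CU_i\to X$ of the cone. The cone is contractible, so $g_i^*z=\delta\alpha_i$ for some 1-cochain $\alpha_i$.

Let $\gamma$ be a loop in $U_1\cap U_2$, and let $D_i$ be the cone on $\gamma$ in $CU_i$, a singular disc with boundary $\gamma$. The discs $g_1D_1$ and $g_2D_2$ have the same boundary, so they form a sphere in $X$. Hence
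$$(\alpha_1-\alpha_2)(\gamma)=z(g_1D_1)-z(g_2D_2)=0 .$$
A 1-cocycle that vanishes on all loops is a coboundary, so $\alpha_1-\alpha_2=\delta f$ on $U_1\cap U_2$. Extend the 0-cochain $f$ by zero to $U_2$.

Now $\alpha_1$ on $U_1$ and $\alpha_2+\delta f$ on $U_2$ are primitives of $g^*z$ that agree on the intersection. So $g^*z$ is a coboundary on $C_*(U_1)+C_*(U_2)$. By subdivision [Ha, Proposition 2.21], this complex computes the cohomology of $Y$. ∎

Taking $g$ to be the inclusion of a union of two open sets contractible in $X$ gives $\operatorname{cwgt}u\ge2$.

The upper bound is the usual one. Thicken the union of the open $j$-cells of $X$ radially into the higher cells. This gives an open set that deformation retracts onto a disjoint union of open discs, and so is contractible in $X$. Thus the skeleta satisfy
$$\operatorname{cat}_XX^{(k)}\le k. \tag{$*$}$$
Restriction to $X^{(2)}$ is injective on $H^2$, so $u|_{X^{(2)}}\ne0$ and $\operatorname{cwgt}u\le2$. This proves Theorem A. ∎

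## 3. Proof of Theorem B

**Proposition 2.** *Let $\omega$ be a closed aspherical 2-form on a manifold $M$. Let $P$ be a closed oriented $2n$-manifold and $g:P\to M$ a smooth map with $\int_Pg^*\omega^n\neq0$. If $g$ is null-homotopic on each member of an open cover $U_1,\dots,U_N$ of $P$, then $N\ge2n+1$.*

*Proof.* Choose smooth homotopies $h_i:[0,1]\times U_i\to M$ from a constant map to $g|_{U_i}$, stationary near both ends. The formula of the Poincaré lemma,
$$\alpha_i=\int_0^1\iota_{\partial_r}h_i^*\omega\;dr,$$
gives a primitive of $g^*\omega$ on $U_i$. Its integral over a loop $\gamma$ is the $\omega$-area of the disc $h_i(r,\gamma(t))$. For a loop in $U_i\cap U_j$ the two discs form a sphere, so $\int_\gamma(\alpha_i-\alpha_j)=0$. Hence $\alpha_i-\alpha_j=df_{ij}$ for a smooth function $f_{ij}$ on $U_i\cap U_j$.

Take a smooth partition of unity with $\operatorname{supp}\rho_i\subset U_i$. Then, with every term extended by zero,
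$$\boxed{\;g^*\omega=\sum_{i,j}f_{ij}\,d\rho_i\wedge d\rho_j+d\Big(\sum_i\rho_i\alpha_i-\sum_{i,j}f_{ij}\,\rho_i\,d\rho_j\Big).\;}\tag{1}$$
To check this, call the first sum $\eta$. Since $\sum\rho_i=1$ and $\sum d\rho_i=0$,
$$d\sum_i\rho_i\alpha_i=g^*\omega+\sum_id\rho_i\wedge\alpha_i,$$
$$d\sum_{i,j}f_{ij}\,\rho_i\,d\rho_j=\eta+\sum_{i,j}\rho_i(\alpha_i-\alpha_j)\wedge d\rho_j=\eta+\sum_jd\rho_j\wedge\alpha_j .$$
Subtracting gives (1).

By Stokes' theorem, $\int_P\eta^n=\int_Pg^*\omega^n\ne0$. Every term of $\eta^n$ contains a wedge product of $2n$ of the forms $d\rho_i$. So at some point $2n$ of them are linearly independent. All $N$ of them sum to zero, and therefore $N\ge2n+1$. ∎

For a symplectic form, $\int_M\omega^n\neq0$. Taking $g=\mathrm{id}_M$ gives $\operatorname{cat}M\ge2n$. The reverse inequality is $(*)$ for a triangulation of $M$. This proves Theorem B. ∎

**Remark (Ganea's equality).** Identity (1) holds on any manifold $P$, and it also gives [RO, Theorem 5.1]: $\operatorname{cat}(M\times S^m)=2n+1$ for $m\ge1$.

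Cover $P=M\times S^m$ by $N$ open sets $U_i$ contractible in $P$. Let $g$ be the projection to $M$, and let $\tau$ be the pullback of a volume form on $S^m$. Write $\tau=d\beta_i$ on $U_i$. Then $\tau=d\sum\rho_i\beta_i-\sum d\rho_i\wedge\beta_i$, so
$$0\ne\int_P g^*\omega^n\wedge\tau=-\int_P\eta^n\wedge\sum_id\rho_i\wedge\beta_i .$$
Each term now contains $2n+1$ of the $d\rho_i$, so $N\ge2n+2$. The upper bound is the standard inequality $\operatorname{cat}(M\times S^m)\le\operatorname{cat}M+\operatorname{cat}S^m$ [CLOT, Chapter 1].

## 4. Proof of Theorem C

The Lusternik–Schnirelmann theorem gives $\operatorname{Crit}M\ge\operatorname{cat}M+1$. Takens [T] proved that $\operatorname{Crit}M\le\dim M+1$ for every closed connected manifold. So $\operatorname{Crit}M=2n+1$, and it remains to count fixed points.

Write the diffeomorphism as the time-one map of $H:S^1\times M\to\mathbb R$, where $S^1=\mathbb R/\mathbb Z$ and $\iota_{X_H}\omega=dH_t$. A contractible loop $x$ has *action*
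$$\mathcal A(x)=\int_{D^2}\bar x^*\omega+\int_0^1H_t(x(t))\,dt .$$
By asphericity, this does not depend on the disc $\bar x$ bounding $x$. It is continuous in the $C^1$ topology.

Distinct 1-periodic orbits start at distinct fixed points, so it suffices to prove the following.

**Proposition 3.** *If $H$ has finitely many contractible 1-periodic orbits, then their actions take at least $2n+1$ distinct values.*

We use the standard spaces of spheres with a cut-off Hamiltonian term; see [MS, §9.1], and [AH] for their use in cup-length estimates. The new step is §4.3.

### 4.1. The analytic input

Fix an $\omega$-compatible almost complex structure $J$, and regard $S^2$ as $(\mathbb R\times S^1)\cup\{\pm\infty\}$. Let $K:\mathbb R\times S^1\times M\to\mathbb R$ be smooth and compactly supported. Let $\mathcal M(K)$ be the set of smooth null-homologous maps $v:S^2\to M$ that satisfy
$$\partial_sv+J\big(\partial_tv-X_{K_{s,t}}(v)\big)=0\tag{2}$$
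on the cylinder. Equation (2) gives
$$|\partial_sv|^2=\omega(\partial_sv,\partial_tv)+dK_{s,t}(\partial_sv).\tag{3}$$
Since $\int v^*\omega=0$, integration yields
$$E(v):=\iint|\partial_sv|^2\,ds\,dt\le\iint\max_M|\partial_sK|\,ds\,dt.\tag{4}$$

We quote two general facts about (2).

**Transversality** [MS, Chapter 3 and §8.3]. Call $K$ *regular* if the linearised equation is surjective at every $v\in\mathcal M(K)$. Any $K$ becomes regular after an arbitrarily $C^\infty$-small perturbation supported in a prescribed strip $s_0<s<s_1$. For regular $K$, the space $\mathcal M(K)$ is an oriented $2n$-manifold. A generic path between two regular functions, with supports in a fixed compact set, gives an oriented cobordism. Evaluation maps on these spaces are smooth.

(A strip suffices because a cokernel element that annihilates all such perturbations vanishes on the strip, and hence everywhere by unique continuation. The index is $2n+2\langle c_1,[v]\rangle=2n$ because $[v]=0$, so no assumption on $c_1$ is needed.)

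**Compactness** [MS, Chapter 4 and Appendix B]. Suppose that $M$ has no nonconstant $J$-holomorphic sphere. If $K$ ranges over a family bounded in every $C^k$, then solutions of bounded energy have uniformly bounded first and second derivatives on the cylinder. If $K$ ranges over a compact family with supports in a fixed compact set, these solutions form a compact subset of $C^\infty(S^2,M)$.

The hypothesis holds here, since a nonconstant $J$-holomorphic sphere has positive $\omega$-area.

### 4.2. A map of degree one

For each integer $R\ge1$, choose a cut-off function $\beta_R(s)$ equal to $1$ on $[0,R]$ and to $0$ outside $[-1,R+1]$. Its shape on the two end intervals is to be independent of $R$. Make $\beta_RH$ regular by a perturbation of $C^R$-norm at most $1$, supported in $-1<s<0$. Call the result $K_R$, and put
$$P_R=\mathcal M(K_R),\qquad g:P_R\to M,\quad g(v)=v(0,0).$$

The family $\{K_R\}$ is bounded in every $C^k$. By (4) and compactness, one constant $C$ bounds the energy and the first and second derivatives of every $v\in P_R$, for all $R$.

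By (4), $\mathcal M(0)$ consists of the constant maps. These are regular, since $\bar\partial$ is surjective on a trivial bundle over $S^2$. So $P_R$ is a closed oriented manifold, joined to $\mathcal M(0)=M$ by a compact oriented cobordism over which $g$ extends. Stokes' theorem gives
$$\int_{P_R}g^*\omega^n=\int_M\omega^n\neq0.\tag{5}$$

For $v\in P_R$ and $s\in[0,R]$, put $a_v(s)=\mathcal A(v(s,\cdot))$. In this range $K_R=H$, so (3) gives $a_v'(s)=\int_0^1|\partial_sv|^2\,dt$. Thus $a_v$ is nondecreasing, and its total increase is at most $C$.

**Lemma 4.** *For every $\varepsilon>0$ there is $\kappa>0$, independent of $R$ and $v$, with the following property. If $a_v$ increases by at most $\kappa$ on a closed interval $I\subset[0,R]$ of length at least $1$, then each loop $v(s,\cdot)$ with $s\in I$ is $\varepsilon$-close in $C^1$ to a contractible 1-periodic orbit.*

*Proof.* Otherwise there are solutions on cylinders of length one whose energies tend to zero, each containing a loop that is not $\varepsilon$-close to any such orbit. Translate them to $[0,1]\times S^1$. By the derivative bounds and Arzelà–Ascoli, a subsequence converges in $C^1$. The limit has zero energy, so it is independent of $s$. By (2) it is a 1-periodic orbit, and it is contractible as a limit of contractible loops. This is a contradiction. ∎

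### 4.3. The cover

Let $\ell_1,\dots,\ell_N$ be the distinct actions of the finitely many contractible 1-periodic orbits. Let $B$ be a union of disjoint open balls around their starting points. Since $M$ is connected, $B$ is contractible in $M$. By Lemma 4, choose $\delta>0$ such that:

**(a)** If $a_v$ increases by at most $2\delta$ on a closed interval $I$ of length at least $1$, then $v(s,0)\in B$ for all $s\in I$.

Every $v\in P_R$ has a unit interval on which $a_v$ increases by at most $C/R$. Fix $R$ so large that $C/R\le\delta/2$, and that Lemma 4 puts the value of $a_v$ at the start of any such interval within $\delta/2$ of some $\ell_i$. Then:

**(b)** For each $v\in P_R$, at least one of the intervals $I_i(v)=\{s\in[0,R]:|a_v(s)-\ell_i|\le\delta\}$ has length at least $1$.

Take a continuous function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-\delta]$ and to $0$ on $[\delta,\infty)$. Define continuous maps on all of $P_R$ by
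$$\sigma_i(v)=\int_0^R\chi\big(a_v(s)-\ell_i\big)\,ds,\qquad g_i(v)=v\big(\sigma_i(v),0\big).$$
If $I_i(v)$ is nonempty, the integrand is $1$ to its left and $0$ to its right, so $\sigma_i(v)\in I_i(v)$. By (a) and (b), the open sets $U_i=g_i^{-1}(B)$ therefore cover $P_R$.

The maps $v\mapsto v(r\sigma_i(v),0)$, for $0\le r\le1$, form a homotopy from $g$ to $g_i$. Since $g_i(U_i)\subset B$, the map $g$ is null-homotopic on $U_i$. By (5) and Proposition 2, $N\ge2n+1$. This proves Proposition 3 and Theorem C. ∎

The redundancy of the hypothesis on $c_1$ was anticipated (see [KRT, §4]), and I claim no priority for that statement. The hypothesis on $\omega$ cannot simply be dropped from the inequality $\#\mathrm{Fix}\ge\operatorname{Crit}M$; see, for example, the recent counterexample [J].
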